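\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{nada}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\An}{\mathbf{An}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\hD}{\mathrm{h}\mathbf{D}}
\newcommand{\sh}{\mathbf{a}}
\newcommand{\wt}{\widetilde}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
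\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}

\title[Weights for arbitrary complex analytic spaces]{Weight and singularity filtrations\\ for arbitrary complex analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32C18 (primary), 32S35, 55N22 (secondary).}
\keywords{weight filtration, singularity filtration, cohomological descent, analytic spaces, complex orientations}

\begin{document}

\begin{abstract}
We construct a weight filtration on the cohomology of every Zariski open subset of a complex analytic space. The ambient space need not be compact or compactifiable. For compact ambient spaces we recover the weight filtration of Cirici and Guill\'en. When the open subset is the whole space, we obtain their singularity filtration for all complex analytic spaces. The construction is functorial and multiplicative at the cochain level, and it applies to integer cohomology and to every complex orientable cohomology theory. Among multiplicative theories, this class is the largest possible.
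\end{abstract}
\maketitle

\section*{Introduction}

Deligne's weight filtration \cite{D2}, \cite{D3} records how the cohomology of a complex algebraic variety is assembled from that of smooth complete varieties. Two spectral sequences enter into its definition. A hyperresolution $X_\bullet\to X$ of a singular variety gives
\begin{equation}\label{ss1}
E_1^{p,q}=\bigoplus_{|\alpha|=p}H^q(X_\alpha;A)\Longrightarrow H^{p+q}(X;A),
\end{equation}
and a compactification of a smooth variety $U$ by a normal crossings divisor, with $p$-fold intersections $D^{(p)}$, gives
\begin{equation}\label{ss2}
E_1^{-p,q}=H^{q-2p}(D^{(p)};A)\Longrightarrow H^{q-p}(U;A).
\end{equation}
For $A=\QQ$, Hodge theory shows that the filtration obtained by combining them is independent of all choices.

Gillet and Soul\'e \cite{GS} and Guill\'en and Navarro Aznar \cite{GN} found geometric proofs of this independence, valid over $\ZZ$, and Totaro \cite{To} applied the method of \cite{GN} to the compactly supported cohomology of analytic spaces. Cirici and Guill\'en \cite{CG} then defined the weight filtration on $H^*(U;A)$ for any ring $A$ and any complex analytic space $U$ with an equivalence class of compactifications. They also proved that, for compactifiable $X$, the sequence (\ref{ss1}) is an analytic invariant from $E_2$ on. It converges to their \textit{singularity filtration}. Compactifiability is needed in their proof because a modification of a non-compact manifold may require infinitely many blow-ups \cite[Remark 3.2]{CG}.

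The same restriction is present in later work. Chataur and Cirici \cite{CC} lifted the weight filtration to $E_\infty$-cochains, and Murayama \cite{Mu} extended the criterion of \cite{GN} to compactifiable spaces in several other categories. For algebraic varieties, Haine and Pstr\k{a}gowski \cite{HP} used motivic spectra to obtain weight filtrations with complex orientable coefficients, refining results of Bondarko \cite{Bo}. A filtration of a different nature, on the cohomology of Stein spaces with finite coefficients, is due to Benoist \cite{Be}.

In this paper we remove the compactness hypothesis and determine the multiplicative cohomology theories for which the construction works. Let $X$ be any complex analytic space, $U\subset X$ a Zariski open subset, and $A$ a ring or a complex orientable ring spectrum. Theorem \ref{weight} provides a functorial and multiplicative filtration of the cochains of $U$ with coefficients in $A$. It is given by (\ref{ss2}) for normal crossings pairs, it satisfies descent for proper modifications, and it does not change when $X$ is modified outside $U$. For $X$ compact and $A$ a ring it is the weight filtration of \cite{CG}. For $U=X$ we find that (\ref{ss1}) is an invariant from $E_2$ on for \textit{every} complex analytic space (Theorem \ref{sing}). Conversely, a ring spectrum with this property is complex orientable (Theorem \ref{converse}). Behind these results lies a complex of sheaves on $X$, well defined up to homotopy, which plays the role of the weight complex of \cite{GS} (Theorem \ref{complex}).

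The theorems cannot be obtained by exhausting $X$ by compact subsets, since integer cohomology classes may vanish on all of them (see Example \ref{phantom}). We glue homotopies instead. A complex in the derived category of $X$ is contractible as soon as each compact set admits a \textit{global} homotopy which contracts the complex near that set (Proposition \ref{glue}). Such homotopies come from finitely many blow-ups with global centres. For generalized cohomology a second difficulty arises, as the canonical filtration of the direct image no longer yields (\ref{ss2}). We replace it by a cobar construction, which is a local Eilenberg--Moore resolution for the torus fibration of Kato and Nakayama \cite{KN}.

Several ingredients are borrowed. Envelopes are used as in \cite{GS}, the passage from squares to a topology follows Voevodsky \cite{Voe}, and the repeated use of Chow's lemma goes back to \cite{GN}. The use of Whitehead towers for generalized cohomology is that of \cite{HP}.

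\medskip
Section \ref{prelims} fixes the results on resolution of singularities that we use and introduces a topology on pairs. Section \ref{pure} proves the gluing principle, and Section \ref{criterion} the extension criterion for non-compact spaces. In Section \ref{gysin} we verify the criterion for the Gysin complex. Sections \ref{secsing} and \ref{secweight} contain the singularity and weight filtrations.

\section{Preliminaries}\label{prelims}

Complex spaces are reduced, Hausdorff, second countable and finite dimensional, and fibre products carry the reduced structure. Manifolds may have components of different dimensions. A \textit{Zariski open} subset is the complement of a closed analytic subset. A \textit{modification} is a proper map which is an isomorphism over a dense Zariski open subset with dense preimage. We write $V\Subset X$ for a relatively compact open subset.

We work with stable $\infty$-categories and put $H^n=\pi_{-n}$ and $\tau^{\le q}=\tau_{\ge -q}$. For a spectrum $A$, we denote by $C^*(Y;A)$ the spectrum of maps $Y\to A$, and by $C^*_Z(Y;A)$ the version with supports in $Z$. Rings are identified with their Eilenberg--MacLane spectra. We call a spectrum \textit{orientable} if it is a retract of an $MU$-module. This includes all rings. It also includes every homotopy commutative complex orientable ring spectrum $A$, which is a retract of $MU\otimes A$.

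\begin{nada}[Pairs]
Let $\An^2$ be the category of pairs $(X,U)$ with $U\subset X$ Zariski open. We often denote a pair by $X$, and its \textit{dimension} is that of $U$. A morphism $f:(X',U')\to(X,U)$ is \textit{strict} if $f^{-1}(U)=U'$. Modifications of pairs are always strict. A pair is \textit{smooth} if $X$ is a manifold and $D=X-U$ is a normal crossings divisor with smooth irreducible components $D_i$, possibly infinite in number. We put $D_I=\bigcap_{i\in I}D_i$ and $D^{(p)}=\coprod_{|I|=p}D_I$, so that $D^{(0)}=X$. Smooth pairs form the category $\Man^2$. The category $\An$ of complex spaces embeds in $\An^2$ by $X\mapsto(X,X)$.

For a pair $(S,S^\circ)$, let $\An(S)$ be the category of proper maps $\pi:X\to S$, regarded as pairs $(X,\pi^{-1}S^\circ)$, and let $\Man(S)$ be the subcategory of smooth pairs. In this section $\Cc$ is one of $\An^2$, $\An$, $\An(S)$, and $\Mm\subset\Cc$ is the full subcategory of smooth objects.
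\end{nada}

\begin{defi}
An \textit{acyclic square} is a cartesian square of strict morphisms
$$\xymatrix@R=16pt{\wt Y\ar[r]\ar[d]_g&\wt X\ar[d]^f\\ Y\ar[r]^i&X}$$
in which $i$ is a closed immersion and $f$ is proper and an isomorphism over $U-Y$. The square, or the map $f$, is \textit{elementary} if $X$ is a smooth pair, $Y$ is a nowhere dense submanifold transversal to all the $D_I$, and $f$ is the blow-up of $Y$. A contravariant functor from $\Cc$ to a stable $\infty$-category is a \textit{descent functor} if it vanishes when $U=\emptyset$ and makes acyclic squares cartesian.
\end{defi}

Descent functors are \textit{additive}: they send finite disjoint unions to direct sums. Cubical hyperresolutions are built by iterating acyclic squares \cite[Exp.~I]{GNPP}, so a descent functor satisfies $F(X)\simeq\lim_\alpha F(X_\alpha)$ for each of them.

\begin{nada}[Resolution of singularities]
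We use three known results, none of which assumes compactness.
\begin{enumerate}
\item[(R1)] For every pair $(X,U)$ there is a modification $\wt X\to\overline U$ from a smooth pair, which is an isomorphism over the regular locus of $U$ and is projective over relatively compact open sets (\cite[\S13]{BM}, \cite[Theorems 1.1.11 and 1.1.13]{Te}). Taking for $Y$ the closure of $\mathrm{Sing}\,U$, we get an acyclic square in which $Y$ and $\wt Y$ have smaller dimension than $X$.
\item[(R2)] Let $X$ be a smooth pair and $I\subset\Oo_X$ a coherent ideal with nowhere dense zero set. For each $V\Subset X$ there is a finite sequence $\Sigma_V$ of blow-ups of $V$ which makes $I$ invertible. Its centres are smooth, nowhere dense and have normal crossings with the preimage of $D$, and all intermediate pairs are smooth. For $V\subset V'$, the sequence $\Sigma_V$ is obtained by restricting $\Sigma_{V'}$ and deleting the blow-ups with empty centre. This is canonical principalization; see \cite[3.35 and 3.44]{Ko}, \cite{BM} and \cite{Wl}.
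\item[(R3)] Every modification of $X$ is dominated by one obtained from a locally finite sequence of blow-ups \cite[Corollary 2]{Hi}. We only use that the latter is projective over every $V\Subset X$.
\end{enumerate}
\end{nada}

\begin{defi}
An \textit{envelope} of $(X,U)$ is a finite family of strict proper morphisms $X_k\to X$ with the following property. For every irreducible closed analytic subset $T\subset X$ meeting $U$, some $X_k$ contains an irreducible closed analytic subset which is a modification of $T$.
\end{defi}

\begin{lem}\label{top}
Envelopes form a pretopology on $\Cc$. Every object has an envelope by smooth objects, and acyclic squares become homotopy pushouts of sheaves.
\end{lem}
\begin{proof}
Stability under composition is clear. Let $h:X'\to X$ be a morphism and let $T'\subset X'$ be irreducible and meet $U'$. The smallest closed analytic set $T\supset h(T')$ is irreducible and meets $U$, so there is a modification $T_1\to T$ with $T_1\subset X_k$. By minimality of $T$, the image $h(T')$ meets the Zariski open set over which this map is an isomorphism. Hence a component of $T'\times_TT_1$ is a modification of $T'$. This proves stability under base change.

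In an acyclic square $\{f,i\}$ is an envelope, since any $T\not\subset Y$ meeting $U$ has a strict transform. The second claim follows from (R1) by induction on the dimension. As $\wt Y\to\wt X$ is a monomorphism, the pushout $P$ of the representable presheaves is a homotopy pushout, and $P\to X$ is locally surjective. Let $a,b:T\to\wt X$ satisfy $fa=fb$. The closed subsets $\{a=b\}$ and $(fa)^{-1}(Y)$ form an envelope of $T$, on which $a$ and $b$ agree in $P$. Since the square is cartesian, $P\to X$ is locally injective.
\end{proof}

Let $\sh$ denote hypersheafification of presheaves of spectra for this topology (see \cite{Ja}). It is exact and lax symmetric monoidal, and it inverts exactly the maps which induce isomorphisms on homotopy sheaves. A presheaf on $\Mm$ is \textit{extendable} if it is the restriction of a descent functor on $\Cc$.

\begin{prop}\label{formal}
Let $F$ be a presheaf of spectra on $\Cc$, and $Q$ the fibre of $F\to\sh F$.
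\begin{enumerate}[(1)]
\item $\sh F$ is a descent functor, and $\sh$ inverts the maps that are equivalences on $\Mm$.
\item If $F$ is additive on $\Mm$ and $M\in\Mm$, every element of $H^*Q(M)$ vanishes on some modification $M'\to M$ in $\Mm$.
\item If $F$ is a descent functor then $Q=0$.
\item Restriction to $\Mm$ is fully faithful on descent functors. The presheaf $F|_\Mm$ is extendable if and only if $Q|_\Mm=0$, and its extension is then $\sh F$. Extendable presheaves are closed under limits, extensions and retracts.
\item A presheaf on the smooth objects of $\An^2$ or $\An$ is extendable if its restriction to $\Man(S)$ is extendable for every smooth object $S$.
\end{enumerate}
\end{prop}
\begin{proof}
Assertion (1) follows from Lemma \ref{top}, since the empty family covers $(X,\emptyset)$.

(2) The element vanishes on an envelope $\{X_k\to M\}$. Lift each connected component of $M$ to a modification inside some $X_k$, and resolve the lift by (R1). Let $M'_k$ be the disjoint union of the smooth pairs so assigned to $k$. The element vanishes on each $M'_k$, hence on the finite union $M'=\coprod M'_k$.

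(3) Here $Q$ is a descent functor. Suppose that it vanishes in dimensions less than $d$. It then inverts modifications of $d$-dimensional smooth pairs, so it vanishes on these pairs by (2), and on all $d$-dimensional pairs by (R1).

(4) Let $F_!$ be the left Kan extension of $F|_\Mm$. By (1) we have $\sh F_!\simeq\sh F$, so $\sh F$ depends only on $F|_\Mm$. Together with (3), this gives the second claim. If $F$ and $F'$ are descent functors, then $\mathrm{Map}(F,F')=\mathrm{Map}(F_!,F')=\mathrm{Map}(F|_\Mm,F'|_\Mm)$. The closure properties hold for descent functors, and so they follow from full faithfulness.

(5) Extend the presheaf arbitrarily to $F$. The restriction of $\sh F$ to $\An(S)$ is a descent functor, and $F\to\sh F$ remains a local equivalence there, since envelopes of objects of $\An(S)$ lie in $\An(S)$. By (3), $\sh$ commutes with this restriction. Thus $Q(S)=0$ by (4).
\end{proof}

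\section{Complexes of pure sheaves}\label{pure}

Let $R$ be a connective $E_\infty$-algebra over $MU$. We shall need $R=MU$ and ordinary commutative rings. For a complex space $S$, let $\mathbf D(S)$ be the $\infty$-category of sheaves of $R$-modules on $S$, with its six operations \cite{Vol}, and let $\hD(S)$ be its homotopy category. As $S$ is finite dimensional, equivalences are detected on stalks. All functors are derived, and we omit direct images under finite maps from the notation.

\begin{defi}
A \textit{pure sheaf} on $S$ is a finite sum of shifts of objects $\pi_*R_M$, with $M$ a manifold and $\pi:M\to S$ proper. Consider the stable $\infty$-category of complexes in the additive category $\hD(S)$, whose equivalences are the chain homotopy equivalences. Let $\Kk(S)$ be the subcategory of complexes equivalent to bounded complexes of pure sheaves.

For $V\Subset S$, let $\Nn_V\subset\Kk(S)$ consist of the complexes which admit an endomorphism $s$ of degree $-1$, defined on all of $S$, such that $1-ds-sd$ restricts to zero on $V$.
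\end{defi}

The category $\Kk(S)$ is stable and essentially small. The subcategory $\Nn_V$ is thick, being the kernel of the exact functor induced by dividing $\hD(S)$ by the ideal of morphisms that vanish on $V$.

\begin{prop}\label{glue}
A complex which lies in $\Nn_V$ for every $V\Subset S$ is contractible.
\end{prop}
\begin{proof}
Choose an exhaustion $V_1\subset V_2\subset\cdots$ of $S$ and homotopies $s_n$ such that the chain maps $\phi_n=1-ds_n-s_nd$ vanish on $V_n$. Put
$$\sigma_n=s_1+\phi_1s_2+\cdots+\phi_1\cdots\phi_{n-1}s_n.$$
Then $d\sigma_n+\sigma_nd=1-\phi_1\cdots\phi_n$, and $\sigma_{n+1}$ agrees with $\sigma_n$ on $V_n$. By the Milnor sequence, $\mathrm{Hom}_{\hD(S)}\to\lim\mathrm{Hom}_{\hD(V_n)}$ is surjective. Hence there is a global $\sigma$ which agrees with $\sigma_n$ on $V_n$ for all $n$. The chain map $u=d\sigma+\sigma d$ restricts to the identity on each $V_n$. It need not be the identity on $S$, but it is invertible, because invertibility is local. Then $u^{-1}\sigma$ is a contraction.
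\end{proof}

\begin{lem}\label{trace}
\begin{enumerate}[(1)]
\item For every acyclic square of $\An$ and every spectrum $A$, the sequence $A_X\to f_*A_{\wt X}\oplus A_Y\to g_*A_{\wt Y}$ is a fibre sequence. In particular $(X,U)\mapsto C^*(U;A)$ is a descent functor.
\item If $f:X'\to X$ is a modification of manifolds, then $f^!R_X\simeq R_{X'}$ and $R_X\to f_*R_{X'}$ is a split monomorphism. In particular, the sequence in (1) splits if $A=R$ and the square is elementary.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) is checked on stalks by proper base change. Since $R$ is complex oriented, the dualizing sheaf of an $n$-dimensional complex manifold is $R[2n]$, which gives $f^!R_X\simeq R_{X'}$. The counit is then a map $f_*R_{X'}\to R_X$. The composite endomorphism of $R_X$ acts on stalks by a locally constant function with values in $\pi_0R$. This function is a unit wherever $f$ is an isomorphism, hence everywhere. So the composite is invertible.
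\end{proof}

\section{Extension criterion for non-compact spaces}\label{criterion}

We first show that, over a given compact set, finitely many \textit{global} blow-ups suffice to dominate a modification.

\begin{lem}\label{ideal}
Let $f:M'\to M$ be a modification of manifolds and $V\Subset M$. There is a coherent ideal $I\subset\Oo_M$ with nowhere dense zero set such that the blow-up of $V$ along $I$ factors through $f$.
\end{lem}
\begin{proof}
By (R3) and (R1) we may assume that $f$ is projective over relatively compact open sets. The exceptional locus $E$ is the zero divisor of the Jacobian, and $f(E)$ has codimension at least two. Finitely many irreducible components $E_k$ of $E$ meet $f^{-1}(\overline V)$. The normalization of $E_k$ is connected, so its part over $\overline V$ lies in a compact connected set. We can therefore choose $V'\Subset M$ containing $\overline V$ such that, for each $k$, only one irreducible component of $E_k\cap f^{-1}(V')$ meets $f^{-1}(\overline V)$.

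Let $\mathcal L$ be an $f$-ample line bundle over $V'$. The reflexive hull of $f_*\mathcal L$ is a line bundle. After twisting by its inverse, $\mathcal L=\Oo(\Delta')$ for a divisor $\Delta'$ supported on $E$. By the choice of $V'$, this divisor agrees over a neighbourhood of $\overline V$ with a global divisor $\Delta=\sum a_kE_k$. The coherent sheaf $I=f_*\Oo(m\Delta)$ is torsion free and equals $\Oo_M$ outside $f(E)$, so it is an ideal. For large $m$ it embeds $f^{-1}(V)$ in $\PP(I|_V)$ as the closure of $V-f(E)$. This closure is the blow-up of $V$ along $I$.
\end{proof}

\begin{prop}\label{chow}
Let $f:M'\to M$ be a modification in $\Man(S)$ and $V\Subset S$. There is a modification $g:M''\to M'$ in $\Man(S)$ such that $fg$ is a finite composite of modifications in $\Man(S)$, each of which is elementary or an isomorphism over $V\cap S^\circ$.
\end{prop}
\begin{proof}
We may assume $S=M$. Take $I$ as in Lemma \ref{ideal} and an exhaustion $V=V_1\subset V_2\subset\cdots$ of $M$ by relatively compact open sets. Let $r$ be the length of the sequence $\Sigma_V$ of (R2). For $k\le r$, the $k$-th blow-up of $\Sigma_V$ is the restriction of a well-defined blow-up of $\Sigma_{V_m}$, compatibly with $m$. The sources of these blow-ups glue to a modification $M_k\to M$, and their centres glue to a closed submanifold $Z_k\subset M_k$. The pair $M_k$ is smooth: two branches of one irreducible boundary component would already lie in one component over some $V_m$. We obtain a chain
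$$M\leftarrow M_1\leftarrow \mathrm{Bl}_{Z_1}M_1\leftarrow M_2\leftarrow\cdots\leftarrow \mathrm{Bl}_{Z_r}M_r=\wt M$$
in which the maps other than the $r$ displayed blow-ups are isomorphisms over $V$.

A component of $Z_k$ is either contained in the boundary or transversal to all its strata. Hence the blow-up of $Z_k$ is the composite of an isomorphism over $S^\circ$ and an elementary modification. Finally, $I$ is invertible on $\wt M$ over $V$. So the graph of the bimeromorphic map $\wt M\dashrightarrow M'$ projects isomorphically to $\wt M$ over $V$. Resolving this graph by (R1) gives $M''$, and $M''\to\wt M$ is an isomorphism over $V\cap S^\circ$.
\end{proof}

\begin{teo}\label{ext}
Let $(S,S^\circ)$ be a pair and $\Tt$ a small stable $\infty$-category, with thick subcategories $\Nn_V$, for $V\Subset S$, whose intersection is zero. Let $F:\Man(S)^{op}\to\Tt$ satisfy:
\begin{enumerate}
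\item[(F1)] $F$ is additive.
\item[(F2)] $F$ makes elementary acyclic squares cartesian.
\item[(F3)] If $M$ is empty over $V$ then $F(M)\in\Nn_V$. If a modification $f$ is an isomorphism over $V\cap S^\circ$, then the cone of $F(f)$ lies in $\Nn_V$.
\end{enumerate}
Then $F$ extends uniquely to a descent functor $F':\An(S)^{op}\to\Tt$. Moreover $F'(Y)\in\Nn_V$ whenever $Y$ is empty over $V$.
\end{teo}
\begin{proof}
Embed $\Tt$ in the category of exact functors from $\Tt^{op}$ to spectra, and apply Proposition \ref{formal} objectwise. This gives uniqueness. Let $F'$ be the hypersheafification of a Kan extension of $F$, and let $Q$ be the fibre of $F\to F'$ on $\Man(S)$. We prove $Q(M)=0$ by induction on $d=\dim M$, starting with the empty pair.

By the induction hypothesis and (R1), every $Y\in\An(S)$ of dimension less than $d$ satisfies $F'(Y)\in\Tt$, and $F'(Y)\in\Nn_V$ if $Y$ is empty over $V$. For a modification $f:M'\to M$ of $d$-dimensional smooth pairs, let $\Phi(f)$ be the cone of $Q(f)$. Let $Z\subset M$ be the closure of the set of points above $S^\circ$ over which $f$ is not an isomorphism, and $Z'=f^{-1}(Z)$. Both have dimension less than $d$. By descent for $F'$ there is a fibre sequence
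$$\Phi(f)\to\mathrm{cone}\,F(f)\to\mathrm{cone}\bigl(F'(Z)\to F'(Z')\bigr).$$
Thus $\Phi(f)\in\Tt$. If $f$ is an isomorphism over $V\cap S^\circ$, then $Z$ and $Z'$ are empty over $V$, so $\Phi(f)\in\Nn_V$ by (F3). If $f$ is elementary, then $Q$ makes its square cartesian and vanishes on the centre and the exceptional divisor, so $\Phi(f)=0$.

Composable modifications give cofibre sequences $\Phi(f)\to\Phi(fg)\to\Phi(g)$. Fix $f$ and $V$. By Proposition \ref{chow} there is $g$ with $\Phi(fg)\in\Nn_V$. Applying that proposition to $g$, there is $h$ with $\Phi(gh)\in\Nn_V$. In the Verdier quotient $\Tt/\Nn_V$, the composite
$$\Phi(f)\to\Phi(fg)\to\Phi(fgh)$$
is an equivalence, since its cone is $\Phi(gh)$, and it factors through zero. Hence $\Phi(f)\in\Nn_V$. This holds for all $V$, so $\Phi(f)=0$.

Therefore $Q$ inverts all modifications of $M$, and $Q(M)=0$ by Proposition \ref{formal}(2). This completes the induction, whose first step also gives the last assertion.
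\end{proof}

\section{The Gysin complex and its functorial model}\label{gysin}

We apply Theorem \ref{ext} to $\Tt=\Kk(S)$, as Proposition \ref{glue} allows. We begin with spaces without boundary, and then pass to pairs by duality.

\begin{prop}\label{t}
For $S\in\An$, the functor $M\mapsto\pi_*R_M$, placed in degree $0$, extends to a descent functor $t:\An(S)^{op}\to\Kk(S)$.
\end{prop}
\begin{proof}
Condition (F1) and the first half of (F3) are clear, and (F2) is Lemma \ref{trace}(2). By the same lemma, a modification which is an isomorphism over $V$ induces a split monomorphism whose cokernel vanishes on $V$. This gives the second half of (F3).
\end{proof}

\begin{lem}\label{MV}
Let $Y\in\An(S)$ be a locally finite union of closed analytic subsets $Y_i$, whose intersections $Y_I$ are smooth, and are empty for large $|I|$. Put $Y^{(p)}=\coprod_{|I|=p}Y_I$. Then the natural map from $t(Y)$ to the \v{C}ech complex $\pi_*R_{Y^{(1)}}\to\pi_*R_{Y^{(2)}}\to\cdots$ is an equivalence.
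\end{lem}
\begin{proof}
For finite covers this follows by induction, as a cover by two closed subsets gives an acyclic square. In general, fix $V\Subset S$. Let $Y'$ be the union of the finitely many $Y_i$ that are non-empty over $V$, and $Y''$ the union of the others. The fibre of $t(Y)\to t(Y')$ is that of $t(Y'')\to t(Y'\cap Y'')$, so it lies in $\Nn_V$. The \v{C}ech complexes of $Y$ and $Y'$ differ by terms that vanish on $V$. So the cone of our map lies in $\Nn_V$ for all $V$, and Proposition \ref{glue} applies.
\end{proof}

\begin{nada}[Gysin complex]
Let $(X,U)$ be a smooth pair, order the components of $D$, and let $j:U\to X$ be the inclusion. Put $(-)^\vee=\mathcal{H}om(-,R_X)$ and consider in $\hD(X)$ the complexes
$$\check C(X,U)=(R_X\to R_{D^{(1)}}\to R_{D^{(2)}}\to\cdots),\qquad G(X,U)=\check C(X,U)^\vee.$$
The \textit{Gysin complex} $G(X,U)$ has in degree $-p$ the sheaf $\bigoplus_{|I|=p}\Gamma_{D_I}R_X\simeq R_{D^{(p)}}[-2p]$, where $\Gamma_{D_I}$ denotes local sections with supports. Dualizing once more gives back $\check C(X,U)$.

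For any spectrum $A$, put $C^*_{D^{(p)}}(X;A)=\prod_{|I|=p}C^*_{D_I}(X;A)$. As $p$ varies, these spectra form an augmented semi-simplicial object of finite length. We write $\mathbf s_p$ for the total cofibre of such an object. By Mayer--Vietoris, $\mathbf s_pC^*_{D^{(p)}}(X;A)\simeq C^*(U;A)$. Filtering by $p$ gives the \textit{Gysin spectral sequence}, which takes the form (\ref{ss2}) when $A$ has Thom isomorphisms.
\end{nada}

\begin{lem}\label{rigid}
A chain endomorphism of $G(X,U)$ which is invertible over a dense open subset of $X$ is invertible.
\end{lem}
\begin{proof}
By duality we may consider an endomorphism $\phi$ of $\check C(X,U)$. Taking the sheaves $\pi_0$, we get an endomorphism $\phi_0$ of the \v{C}ech complex with coefficients in $\pi_0R$. In degree $0$ it is multiplication by a locally constant unit $u$. Suppose that $\phi_0-u$ vanishes in degree $p-1$. The differential into degree $p$ is surjective outside the image of $D^{(p+1)}$, so in degree $p$ the image of $\phi_0-u$ is supported there. A constant sheaf on $D^{(p)}$ has no non-zero local section with such a support. Hence $\phi_0=u$ in all degrees. The stalks of $R_{D^{(p)}}$ are finite free $R$-modules generated in degree $0$, so $\phi$ is invertible.
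\end{proof}

For $R=MU$ there is no evident way to make $G$ a functor, since pull-backs of classes of divisors involve the formal group law. We therefore use a larger model.

\begin{nada}[The functorial model]\label{model}
For a smooth pair, $H_k(X,U;\ZZ)$ vanishes for $k<2$, and $H_2(X,U;\ZZ)$ is free on the components of $D$. Put $B(X,U)=K(H_2(X,U;\ZZ),2)$. The Hurewicz map followed by truncation is a natural map of pairs $(X,U)\to(B(X,U),*)$. The cobar construction of $X\to B(X,U)\leftarrow *$ is then a cosimplicial space $X\times B(X,U)^\bullet$, coaugmented by $U$ and natural in the pair.

For a spectrum $A$, let $\Bb_\bullet(X,U;A)$ be the simplicial sheaf on $X$ associated with
$$V\longmapsto C^*\bigl(V\times B(V,V\cap U)^\bullet;A\bigr).$$
It is augmented to $j_*A_U$. These sheaves are the restrictions of one simplicial sheaf on $\Man^2$ for the topology of open covers, so they are functorial for all morphisms of pairs. At a point lying on $r$ components of $D$, the stalk of $\Bb_n$ is $C^*((\CC\PP^\infty)^{rn};A)$. If $A$ is an $R$-module, we also regard $\Bb_\bullet$ as a complex in $\hD(X)$ in non-positive degrees, by means of the alternating sum of the faces.
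\end{nada}

\begin{prop}\label{koszul}
Let $(X,U)$ be a smooth pair and $A$ an $R$-module.
\begin{enumerate}[(1)]
\item The complex $\Bb_\bullet(X,U;R)$ is homotopy equivalent to $G(X,U)$, and the natural map $\Bb_\bullet(X,U;R)\otimes_RA\to\Bb_\bullet(X,U;A)$ is a homotopy equivalence.
\item We have $|\Bb_\bullet(X,U;A)|\simeq j_*A_U$. There are equivalences
$$\bigl|\tau^{\le q}\,\Gamma(X,\Bb_\bullet(X,U;A))\bigr|\simeq\mathbf s_p\,\tau^{\le q}C^*_{D^{(p)}}(X;A),$$
compatible with $q$ and with the maps to $C^*(U;A)$. The same holds for every orientable spectrum $A$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $P$ be the total space of the tautological line bundle on $\CC\PP^\infty$, and $P^\circ$ the complement of the zero section, which is contractible. The bundle $\Oo(D_i)$ with its canonical section gives a continuous map $c_i:X\to P$ with $c_i^{-1}(P^\circ)=X-D_i$. For $V\Subset X$, put $P_i(V)=P$ if $V$ meets $D_i$, and $P_i(V)=P^\circ$ otherwise. We get a map of pairs
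$$c:(V,V\cap U)\to\Bigl(P(V),\prod\nolimits_iP^\circ\Bigr),\qquad P(V)=\prod\nolimits_iP_i(V).$$
It induces an isomorphism on $H_2$ for small coordinate polydiscs. So $\Bb_\bullet$ may be computed with $P(V)$ in place of $B(V,V\cap U)$.

Consider the cosimplicial space $Y^n(V)=V\times P(V)^{n+1}$. Its first coface inserts $c(v)$ after $v$, its other cofaces double a factor $P(V)$, and its codegeneracies omit one of the first $n$ factors $P(V)$. It is coaugmented by $v\mapsto(v,c(v))$. Let $Z_i\subset Y^n(V)$ be the locus where the $i$-th coordinate of the last factor lies on the zero section, and $Z_I=\bigcap_{i\in I}Z_i$. The cosimplicial maps respect these loci, and the coaugmentation pulls $Z_i$ back to $D_i$. The complement of $\bigcup Z_i$ is the cobar construction which defines $\Bb_\bullet$.

Let $\Bb^I_n$ be the sheaf associated with $V\mapsto C^*_{Z_I}(Y^n(V);A)$. The sheaves $\Bb^{(p)}_n=\bigoplus_{|I|=p}\Bb^I_n$ are simplicial in $n$ and augmented semi-simplicial in $p$, and vanish for $p>\dim X$. The sums are locally finite, so they are also products. We claim that the rows and columns
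$$\cdots\to\Bb^{(1)}_n\to\Bb^{(0)}_n\to\Bb_n\to0,\qquad\cdots\to\Bb^I_1\to\Bb^I_0\to\Gamma_{D_I}A_X\to0$$
are contractible complexes in $\hD(X)$.

For the rows, use the splitting $\Sigma^\infty P_i(V)_+\simeq\mathbb S\oplus\Sigma^\infty(P_i(V)/P^\circ)$, natural in $V$, in each coordinate of the last factor. It gives decompositions $\Bb^I_n=\bigoplus_{J\supset I}\mathcal P^J_n$ over finite sets $J$, with $\mathcal P_n^\emptyset=\Bb_n$, under which the faces in the direction $p$ are the inclusions. The row is thus the sum of $\Bb_n\xrightarrow{=}\Bb_n$ and, for each $J\neq\emptyset$, of $\mathcal P^J_n$ tensored with the augmented chain complex of the simplex $J$. All these summands are contractible.

For the column with $I=\emptyset$, omitting the last factor of $Y^n(V)$ is an extra codegeneracy. For general $I$, the column is supported on $D_I$. Multiplication by the Thom class of $Z_I$ maps the column for $\emptyset$, shifted by $[-2|I|]$, to the column for $I$. This map is an equivalence on stalks at the points of $D_I$. For the terms $\Bb^I_n$ this is the Thom isomorphism, and for the last term it holds because the Thom class of $Z_I$ pulls back to that of $D_I$. So the column for $I$ is a shift of the restriction to $D_I$ of a contractible complex. This proves the claim.

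The total complex of $\Bb^{(p)}_n$ is therefore homotopy equivalent both to $\Bb_\bullet$ and to $G(X,U)\otimes_RA$. Comparing the double complex for $R$, tensored with $A$, with the one for $A$ gives (1).

For (2), the total object of $\tau^{\le q}\Gamma(X,\Bb^{(p)}_n)$ maps to both sides, compatibly with the maps to $C^*(U;A)$. Both maps are equivalences, since rows and columns are exact on homotopy groups. The same argument on stalks gives $|\Bb_\bullet|\simeq j_*A_U$. All these maps are natural in the spectrum $A$, so the conclusions pass to retracts of $MU$-modules.
\end{proof}

\begin{prop}\label{modif}
Let $f:(X',U')\to(X,U)$ be a modification of smooth pairs which is an isomorphism over $V\cap U$, where $V\Subset X$. The cone of $\Bb_\bullet(X,U;R)\to f_*\Bb_\bullet(X',U';R)$ lies in $\Nn_V\subset\Kk(X)$.
\end{prop}
\begin{proof}
By Proposition \ref{koszul}, our map is represented by a chain map $\alpha:G(X,U)\to f_*G(X',U')$. Let $Z$ be the closure of the set of points of $U$ over which $f$ is not an isomorphism, so that $Z\cap V=\emptyset$. Put $Z'=f^{-1}(Z)$ and $D'=f^{-1}(D)$.

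We use the functor $t$ with base $(X,X)$. By Lemma \ref{MV}, the fibre of $t(X)\to t(D)$ is $\check C(X,U)$, and that of $t(X')\to t(D')$ is $f_*\check C(X',U')$. So $f$ induces a chain map
$$\beta:\check C(X,U)\to f_*\check C(X',U').$$
Since $f$ is an isomorphism outside $D\cup Z$, the fibres of $t(X)\to t(D\cup Z)$ and of $t(X')\to t(D'\cup Z')$ agree. The fibre of $t(D\cup Z)\to t(D)$ is that of $t(Z)\to t(Z\cap D)$, so it lies in $\Nn_V$. The same holds for $D'$ and $Z'$. Hence the cone of $\beta$ lies in $\Nn_V$.

As $f^!R_X\simeq R_{X'}$, duality commutes with $f_*$. We obtain $\beta^\vee:f_*G(X',U')\to G(X,U)$, and dualizing the homotopy shows that its cone lies in $\Nn_V$. Over the dense open set $U-Z$, all these bounded complexes are concentrated in degree $0$, and both $\alpha$ and $\beta^\vee$ are invertible. By Lemma \ref{rigid}, $\beta^\vee\alpha$ is invertible on $X$. So the cone of $\alpha$ is a shift of the cone of $\beta^\vee$.
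\end{proof}

\begin{teo}\label{complex}
For every pair $(S,S^\circ)$, the functor $M\mapsto\pi_*\Bb_\bullet(M;R)$ on $\Man(S)$ extends uniquely to a descent functor $w:\An(S)^{op}\to\Kk(S)$.
\end{teo}
\begin{proof}
The functor takes values in $\Kk(S)$ by Proposition \ref{koszul}. Condition (F1) and the first half of (F3) are clear. The second half follows from Proposition \ref{modif}, since $\pi_*$ sends $\Nn_{\pi^{-1}V}$ to $\Nn_V$.

In an elementary acyclic square, the branches of the boundary at a point of $\wt X$, $Y$ or $\wt Y$ correspond bijectively, with multiplicity one, to those at its image in $X$. By the description of the stalks in \ref{model}, the sheaves $\Bb_n$ of these three pairs are the pull-backs of $\Bb_n(X,U;R)$. By the projection formula, the square in degree $-n$ is the split sequence of Lemma \ref{trace} tensored with $\Bb_n(X,U;R)$. A degreewise split exact sequence of complexes is a fibre sequence, so (F2) holds.
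\end{proof}

\begin{rmk}
In particular, the total complex of the $\pi_*\Bb_\bullet(S_\alpha;R)$, for a cubical hyperresolution $S_\bullet$ of the pair $S$, does not depend on the hyperresolution up to homotopy. Any additive functor on $\hD(S)$ turns it into an invariant of the pair. Examples are cohomology with compact supports, cohomology with twisted coefficients, and stalks.
\end{rmk}

\section{Singularity filtration}\label{secsing}

We recall the form of Deligne's d\'ecalage that we need. Applying $\tau^{\le q}$ termwise to a simplicial or cosimplicial spectrum and then totalizing gives a filtered spectrum, whose spectral sequence is that of the original object from $E_2$ on. See \cite[1.3.4]{D2} for complexes, and \cite[\S6]{Le}, \cite{An} for spectra. This applies in particular to finite cubical and semi-simplicial diagrams.

\begin{teo}\label{sing}
Let $A$ be an orientable spectrum. The functors $M\mapsto\tau^{\le q}C^*(M;A)$ on complex manifolds extend uniquely to descent functors $\Ss_q$ on $\An$, with natural maps $\Ss_q\to\Ss_{q+1}\to C^*(-;A)$. For every complex space $X$ and every cubical hyperresolution,
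$$\Ss_q(X)\simeq\lim\nolimits_\alpha\tau^{\le q}C^*(X_\alpha;A).$$
Hence, from $E_2$ on, the spectral sequence (\ref{ss1}) is independent of the hyperresolution and functorial for all holomorphic maps.
\end{teo}
\begin{proof}
Extendability passes to retracts, so we may assume that $A$ is a module over $R=MU$. Fix a manifold $S$. The additive functor
$$\Theta_k=H^k\,\Gamma(S,-\otimes_RA):\hD(S)\to\mathrm{Ab}$$
induces an exact functor from $\Kk(S)$ to the derived category of $\ZZ$. By the projection formula, the descent functor $\Theta_k\circ t$ restricts on $\Man(S)$ to $M\mapsto H^k(M;A)$. By Proposition \ref{formal}(5), the presheaf $H^k(-;A)$ is extendable.

The presheaf $\tau^{\le q}C^*(-;A)$ is the limit of its Postnikov truncations, which are finite extensions of shifts of the $H^k(-;A)$. It is therefore extendable by Proposition \ref{formal}(4). The maps extend by full faithfulness and Lemma \ref{trace}(1). The formula holds for any descent functor, and the last claim follows by d\'ecalage.
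\end{proof}

\begin{defi}
The \textit{singularity filtration} $L_qH^n(X;A)$ of a complex space $X$ is the image of $H^n\Ss_q(X)\to H^n(X;A)$.
\end{defi}

For compactifiable $X$ and a ring $A$, this is the filtration of \cite[Section 5]{CG}, as both are computed by (\ref{ss1}). Proposition \ref{formal} also gives a description without resolutions: $E_2^{p,q}$ is the $p$-th cohomology group of $X$, for the topology of envelopes, with coefficients in the sheaf associated with $H^q(-;A)$.

The hypothesis on $A$ cannot be weakened for ring spectra.

\begin{teo}\label{converse}
For a homotopy commutative ring spectrum $A$, the following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is complex orientable.
\item The $E_2$-term of (\ref{ss1}) is independent of the hyperresolution for every complex space.
\item The same holds for abelian varieties.
\end{enumerate}
\end{teo}
\begin{proof}
By Theorem \ref{sing}, it remains to deduce (a) from (c). Let $T$ be an abelian variety of dimension $n\ge2$ and $\wt T$ its blow-up at a point. Comparing the resulting hyperresolution with the trivial one gives $E_2^{1,*}=0$. So every $a\in\wt H^2(\PP^{n-1};A)$ is the restriction to the exceptional divisor of some $b\in\wt H^2(\wt T;A)$.

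Let $S^{2n-1}$ bound a small ball around the point. The top cell of a torus splits off stably, so the inclusion of this sphere in the complement of the ball is stably null. Thus $b$ vanishes on $S^{2n-1}$. This restriction is the pull-back of $a$ by the Hopf map, so $a$ extends to $\PP^n$. By induction and the Milnor sequence, the generator of $\wt H^2(\PP^1;A)$ extends to $\CC\PP^\infty$.
\end{proof}

\begin{example}\label{phantom}
Let $K$ be a triangulation of bounded valence of the mapping telescope of $S^1\xrightarrow{2}S^1\xrightarrow{2}\cdots$. Replace each simplex by its complex affine span, in the space with one coordinate for each vertex. The union is a complex surface $X$, homotopy equivalent to $K$, whose components and their non-empty intersections are affine spaces. Lemma \ref{MV} gives $E_2^{p,q}=H^p(K;\pi_{-q}A)$. Hence
$$H^2(X;\ZZ)=\mathrm{Ext}(\ZZ[1/2],\ZZ)\neq0$$
is equal to $L_0$. On an open subset of $\CC^N$ with the same homotopy type, the same group has $L_1=0$. In both spaces, every class of degree $2$ vanishes on all relatively compact open subsets. So the filtration is not detected by restriction to such subsets.
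\end{example}

\section{Weight filtration}\label{secweight}

For a smooth pair and a spectrum $A$, put
$$F_q(X,U)=\bigl|\tau^{\le q}\,\Gamma(X,\Bb_\bullet(X,U;A))\bigr|.$$
This defines a functor from $(\Man^2)^{op}$ to filtered spectra, with a natural map to $C^*(U;A)$.

\begin{teo}\label{weight}
Let $A$ be an orientable spectrum. The functors $F_q$ extend uniquely to descent functors $\Ww_q$ on $\An^2$, with natural maps $\Ww_q\to\Ww_{q+1}\to C^*(U;A)$. They satisfy:
\begin{enumerate}[(1)]
\item For every pair there is a strongly convergent spectral sequence
$$E_2^{p,q}=H^{p+q}(\gr_q\Ww(X,U))\Longrightarrow H^{p+q}(U;A),$$
concentrated in the columns $|p|\le\dim U$.
\item For a smooth pair it is the Gysin spectral sequence from $E_2$ on. For $U=X$ we have $\Ww_q=\Ss_q$.
\item A strict proper morphism which is an isomorphism over $U$ induces an equivalence on $\Ww$. Every acyclic square gives long exact sequences
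$$\cdots\to E_2^{p,q}(X)\to E_2^{p,q}(\wt X)\oplus E_2^{p,q}(Y)\to E_2^{p,q}(\wt Y)\to E_2^{p+1,q}(X)\to\cdots$$
\item $\Ww$ is natural in $A$. If $A$ is an $E_k$-ring, $1\le k\le\infty$, then $\Ww$ takes values in filtered $E_k$-rings and the map to $C^*(U;A)$ is multiplicative.
\item If $X$ is compact and $A$ is a commutative ring, then $\Ww(X,U)$ is the d\'ecalage of the filtered complex of \cite[Theorem 6.1]{CG}. In particular, for algebraic varieties and $A=\QQ$ it induces Deligne's weight filtration.
\end{enumerate}
\end{teo}
\begin{proof}
To prove extendability we may again assume that $A$ is a module over $R=MU$. The graded piece $F_k/F_{k-1}$ is the complex $H^k\Gamma(X,\Bb_\bullet(X,U;A))$, shifted by $[-k]$. Fix a smooth pair $S$ and let $\Theta_k$ be as in the proof of Theorem \ref{sing}. By Proposition \ref{koszul}(1) and the projection formula, this complex is naturally quasi-isomorphic on $\Man(S)$ to $\Theta_k\circ w$. By Theorem \ref{complex} and Proposition \ref{formal}(5), the presheaf $F_k/F_{k-1}$ is extendable. Since $F_k$ has cohomology in degrees at most $k$, we have $F_q=\lim_{k\to-\infty}F_q/F_k$. So $F_q$ is extendable, and the maps extend, by Proposition \ref{formal}(4).

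(1) Let $d=\dim U$. For a smooth pair, Proposition \ref{koszul}(2) shows that $\Ww_q$ has cohomology in degrees $\le q$, that the cone of $\Ww_q\to C^*(U;A)$ has cohomology in degrees $>q-d$, and that $\gr_q\Ww$ has cohomology in degrees $[q-d,q]$. For a general pair we use (R1) and induction on $d$. Taking the fibre in an acyclic square preserves lower bounds and raises upper bounds by at most one. So the three ranges become $\le q+d$, $>q-d$ and $[q-d,q+d]$. This proves (1).

(2) The first claim is Proposition \ref{koszul}(2) together with d\'ecalage. If $U=X$ is smooth then $\Bb_\bullet$ is constant, so $F_q=\tau^{\le q}C^*(X;A)$. The second claim follows by uniqueness.

(3) This is descent. The first claim is the case $Y=\emptyset$.

(4) By Proposition \ref{formal}(4), $\Ww$ is the hypersheafification of the right Kan extension of $F$. Cochains, sheafification, global sections, the Whitehead tower, geometric realization, right Kan extension and $\sh$ are all lax symmetric monoidal. The map to $C^*(U;A)$ comes from the augmentation of $\Bb_\bullet$, which is multiplicative.

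(5) Take $R=A$. The complex of \cite{CG} is obtained from a cubical hyperresolution by totalizing the filtered complexes $\Gamma(X,(j_*A_U,\tau))$ of smooth pairs, where $\tau$ is the canonical filtration. D\'ecalage commutes with this totalization \cite[Proposition 2.6]{CG}. So it suffices to identify $F$ naturally with the d\'ecalage of $\Gamma(X,(j_*A_U,\tau))$ on smooth pairs.

Filter $j_*A_U\simeq|\Bb_\bullet|$ by its skeleta $\mathrm{sk}_k$. The stalks of $\mathrm{sk}_k/\mathrm{sk}_{k-1}$ have the form $\wt C^*(B^{\wedge k};A)[k]$ with $B$ simply connected, so they lie in degrees $\ge k$. Hence $\tau^{\le k}\mathrm{sk}_k\simeq\tau^{\le k}j_*A_U$, which gives a natural filtered map
$$\iota:(j_*A_U,\tau)\to(|\Bb_\bullet|,\mathrm{sk}).$$
The graded pieces of a filtered sheaf, with their connecting maps, form a complex in $\hD(X)$. For the target this is the normalized complex of $\Bb_\bullet$. For the source it is $G(X,U)$. Indeed, the filtration by $p$ of the total cofibre $j_*A_U$ has graded pieces $A_{D^{(p)}}[-p]$, so it is the canonical filtration.

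The chain map induced by $\iota$ is a homotopy equivalence over $U$. By Proposition \ref{koszul}(1) and Lemma \ref{rigid}, it is a homotopy equivalence on $X$. After taking global sections, $\iota$ thus induces an isomorphism on $E_2$, and hence an equivalence of d\'ecalages, both of which vanish for $q<0$. The d\'ecalage of the skeletal filtration is $F$.
\end{proof}

\begin{defi}
The \textit{weight filtration} $W_qH^n(U;A)$ of a pair $(X,U)$ is the image of $H^n\Ww_q(X,U)\to H^n(U;A)$.
\end{defi}

\begin{cor}
Let $U$ be a Zariski open subset of dimension $d$ of a complex space $X$, and $A$ an orientable spectrum. The weight filtration
$$0=W_{n-d-1}\subset\cdots\subset W_{n+d}=H^n(U;A)$$
is functorial for morphisms of pairs, and satisfies:
\begin{enumerate}[1)]
\item If $U$ is smooth then $W_{n-1}=0$.
\item $W_q\subset L_qH^n(U;A)$, with equality when $U=X$.
\item If $A$ is a ring spectrum then $W_a\cdot W_b\subset W_{a+b}$.
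\item If $A$ is an ordinary ring then $W_{-1}=0$ and $W_{2n}=H^n(U;A)$.
\end{enumerate}
\end{cor}
\begin{proof}
The bounds were obtained in the proof of Theorem \ref{weight}(1). If $U$ is smooth, then by (R1) and Theorem \ref{weight}(3) we may assume that the pair is smooth, which gives 1). The morphism $(U,U)\to(X,U)$ gives 2), and lax monoidality gives 3).

For an ordinary ring, $C^*_{D^{(p)}}(X;A)$ lies in degrees $\ge2p$. So on smooth pairs $\Ww_{-1}=0$, and the cone of $\Ww_q\to C^*(U;A)$ lies in degrees at least $\min_p(\max(q+1,2p)-p)>q/2$. Both properties pass to all pairs by (R1), and they give 4).
\end{proof}

\begin{rmk}
The dependence on $X$ cannot be removed: Serre's two compactifications of $\CC^*\times\CC^*$ give different weight filtrations \cite[Example 6.5]{CG}. By 2), all the weight filtrations of $U$ are contained in the singularity filtration, which depends only on $U$. We have not treated real analytic spaces, and we have not compared $\Ww$ with the filtration of \cite{HP} for open algebraic varieties and generalized coefficients.
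\end{rmk}

\end{document}
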